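\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{A short proof of Pleijel's theorem\\ for radial Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pleijel showed in 1956 that Courant's bound on the number of nodal domains of a Dirichlet eigenfunction can be improved asymptotically by a constant factor. Charron, Helffer and Hoffmann-Ostenhof obtained the same factor for two classes of radial Schr\"odinger operators, with a potential that tends either to $+\infty$ or to $0$ and may be singular at the origin. We give a short proof of their theorem which treats both classes and all dimensions $d\geq2$ at once. It uses one family of annuli, independent of the eigenvalue, and one test function for each nodal domain. All the errors at infinity are absorbed by a dilation of the potential.
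\end{abstract}

\section{Introduction}

This note is about the nodal domains of the real eigenfunctions of $H_V=-\Delta+V$ in $\R^d$, $d\geq 2$. For a continuous function $f$, these are the connected components of $\{f\neq0\}$, and we write $\mu(f)$ for their number.

For the Dirichlet Laplacian in a bounded domain, Courant \cite{Cou} proved that an eigenfunction $\phi_n$ belonging to the $n$-th eigenvalue satisfies $\mu(\phi_n)\leq n$. Pleijel \cite{Pl} (for $d=2$, see \cite{Pe,BeMe} for the extensions) proved that $\limsup \mu(\phi_n)/n$ is at most
\begin{equation}\label{gamma}
\gamma(d)=\frac{1}{w_dK_d}=\frac{2^{d-2}d^2\,\Gamma(d/2)^2}{(j_{\frac d2-1})^d}<1\,.
\end{equation}
Here $w_d=(2\pi)^{-d}\omega_d$ and $K_d=\omega_d\,(j_{\frac d2-1})^d$, where $\omega_d$ is the volume of the unit ball and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. The two constants come from the following classical results, on which our proof also rests. We denote by $|D|$ the volume of $D$ and by $\|\cdot\|$ the $L^2$ norm.

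\begin{theorem}[Weyl, see {\cite[Theorem XIII.78]{ReSi}}]\label{thW}
Let $G\subset\R^d$ be a bounded domain with smooth boundary, and let $n_G(E)$ be the number of Dirichlet eigenvalues of $-\Delta$ in $G$ which are less than $E$. Then $n_G(E)\sim w_d\,|G|\,E^{d/2}$ as $E\to+\infty$.
\end{theorem}

\begin{theorem}[Faber--Krahn \cite{Fab,Kr}]\label{thFK}
Let $D\subset\R^d$ be a bounded open set. If $0\neq f\in H^1_0(D)$ and $\|\nabla f\|^2\leq E\,\|f\|^2$, then $E>0$ and $|D|\,E^{d/2}\geq K_d$.
\end{theorem}

Pleijel's bound was extended to the harmonic oscillator by Charron \cite{Cha}, and then to radial potentials by Charron, Helffer and Hoffmann-Ostenhof \cite{CHH}. Their setting is the following, where $a\approx b$ means that $a/b$ stays between two positive constants. The potential is $V(x)=v(|x|)$ with $v\in C^1(0,+\infty)$. Either $v$ is continuous at $0$, or $v(r)\approx-r^{-s}$ as $r\to0$ for some $s\in(0,2)$. As $r\to+\infty$, one of two behaviors is assumed.

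\medskip
\noindent{\bf Case A:} $v(r)\approx r^m$ and $v'(r)\approx r^{m-1}$, with $m>1$.

\smallskip
\noindent{\bf Case B:} $v(r)\approx -r^m$ and $v'(r)\approx r^{m-1}$, with $-2<m<0$.

\medskip
Let $V_\infty$ be the limit of $V$ at infinity. Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $H_V$ below $V_\infty$, repeated according to multiplicity. These are all the eigenvalues in Case A and the negative ones in Case B.

\begin{theorem}[{\cite[Theorem 1.6]{CHH}}]\label{thCHH}
In Case A and in Case B, for any choice of real eigenfunctions $\phi_n$ associated with $\lambda_n$,
\begin{equation}\label{pleijel}
\limsup_{n\to+\infty}\frac{\mu(\phi_n)}{n}\leq\gamma(d)\,.
\end{equation}
\end{theorem}

Our purpose is to give a simple proof of this theorem. We need only two properties of the real-valued function $V$:
\begin{itemize}
\item[(H1)] $V\in L^p_{\rm loc}(\R^d)$ for some $p>d/2$.
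\item[(H2)] For all $q>1$ and $M>0$ there is $R>0$ such that
\[
V(y)\geq V(x)+M|x|^{-2}\qquad\text{whenever } |x|\geq R \text{ and } |y|\geq q|x|\,.
\]
\end{itemize}
Both hold in Cases A and B. For (H1), take $d/2<p<d/s$ if there is a singularity. For (H2), note that $r^3v'(r)\to+\infty$ because $m>-2$, and that for large $|x|$ and $|y|\geq q|x|$,
\[
V(y)-V(x)\geq\int_{|x|}^{q|x|}v'(r)\,dr\geq\frac{1-q^{-2}}{2|x|^2}\,\inf_{r\geq|x|}r^3v'(r)\,.
\]
Theorem \ref{thCHH} is therefore contained in the next statement.

\begin{theorem}\label{main}
Let $d\geq2$ and assume {\rm(H1)} and {\rm(H2)}. Then $V$ has a limit $V_\infty\in(-\infty,+\infty]$ at infinity, the spectrum of $H_V$ below $V_\infty$ is a sequence of eigenvalues $\lambda_n\to V_\infty$, and \eqref{pleijel} holds for any choice of associated real eigenfunctions.
\end{theorem}

Section \ref{s2} compares the method with the earlier ones. Section \ref{s3} contains the preliminaries. We bound the number of eigenvalues from below in Section \ref{s4}, and the number of nodal domains from above in Section~\ref{s5}.

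\section{About the method}\label{s2}

The Faber--Krahn inequality gives the right constant only where the potential is almost constant, and a nodal domain need not stay in such a region. In \cite{CHH}, the classically allowed region is cut into annuli which depend on the eigenvalue. The nodal domains that cross a separating sphere are counted by means of spherical harmonics, a bound on their degree, and Milnor's theorem on real algebraic varieties. The origin is handled with Hardy inequalities, and Weyl's law for $H_V$ is taken from the literature.

The work closest to ours is that of Charron and L\'ena \cite{CL}. Building on \cite{Le}, they remove the algebraic geometry by localizing the eigenfunction with a partition of unity on cubes. They use different families of cubes for growing and for decaying potentials. In each case the size of the cubes and their overlap are tuned, and the resulting sums are compared with the Weyl integral through remainder estimates. Their results cover anisotropic potentials, which (H2) excludes. They do not cover Case A with a singularity.

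We borrow three ideas from \cite{Le,CL}: to localize a nodal domain according to its $L^2$ mass, using the IMS identity; to control the singularity by the semiboundedness of $-\Delta+2V$; and to bound the counting function by the classical Dirichlet bracketing. Measuring nodal domains with the density that appears in Weyl's formula is an idea found in \cite{BeMe,FH}.

The simplification comes from working with the fixed annuli $q^j\leq|x|<q^{j+1}$, where $q>1$ is the only parameter. On such an annulus we make two errors: the oscillation of $V$, and a localization energy of order $q^{-2j}$. By (H2), both are absorbed when $V(x)$ is replaced with $V(q^{\pm4}x)$, and this replacement multiplies the Weyl integral by exactly $q^{\mp4d}$. So there are no Riemann sum remainders to estimate, no exponents to balance, and no need to separate the two cases. There is no partition of unity either: each nodal domain is cut off once, around the annulus where its mass is largest.

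\section{On the operator and the potential}\label{s3}

From now on we assume (H1) and (H2), and all functions are real.

\subsection{General facts}
Letting $|y|\to\infty$ in (H2) gives $\liminf_{|y|\to\infty}V(y)\geq V(x)+|x|^{-2}$ for large $|x|$. Hence the limit $V_\infty\in(-\infty,+\infty]$ exists, and
\begin{equation}\label{tail}
V_\infty-V(x)\geq|x|^{-2}\qquad\text{for large }|x|\,.
\end{equation}
As in \cite[Section 3.1]{CHH}, $H_V$ is the operator associated with the form
\[
a(f,g)=\int(\nabla f\cdot\nabla g+Vfg)\,dx\,,\qquad \mathcal Q=\Big\{f\in H^1(\R^d)\ \Big|\ \int V_+f^2\,dx<\infty\Big\}\,.
\]
We recall three standard consequences of (H1).
\begin{itemize}
\item By the H\"older and Sobolev inequalities, a compactly supported $L^p$ function is form bounded with respect to $-\Delta$, with relative bound $0$. So $\mathcal Q$ contains the compactly supported $H^1$ functions. Since $V$ is bounded below outside a ball, there is also $C_0>0$ such that
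\begin{equation}\label{formbound}
\|\nabla f\|^2\leq2\,a(f,f)+C_0\|f\|^2\,,\qquad f\in\mathcal Q\,.
\end{equation}
\item For $E<V_\infty$, the negative part of $V-E$ is a compactly supported $L^p$ function, hence relatively form compact. So the spectrum below $V_\infty$ is discrete.
\item Solutions in $H^1_{\rm loc}$ of $-\Delta u+Vu=\lambda u$ are continuous in $\R^d$ \cite[Theorem 11.7]{LL}.
\end{itemize}

\subsection{Annuli and dilations}
We fix $q>1$ until the last line of the proof. The letter $C$ denotes positive constants which depend only on $d$, $V$ and $q$. We split $\R^d$ into the sets
\[
A_0=\{|x|<q\}\,,\qquad A_j=\{q^j\leq|x|<q^{j+1}\}\quad(j\geq1)\,,
\]
and we put $A_{-1}=\emptyset$ and $\widehat A_j=A_{j-1}\cup A_j\cup A_{j+1}$ for $j\geq0$.

\begin{lemma}\label{dilation}
For every $M>0$ there is $J\geq2$ such that, for $j\geq J$ and $x,y\in\widehat A_j$,
\[
V(q^{-4}x)+Mq^{-2j}\ \leq\ V(y)\ \leq\ V(q^{4}x)-Mq^{-2j}\,.
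\]
\end{lemma}

\begin{proof}
Both $|x|$ and $|y|$ lie in $[q^{j-1},q^{j+2})$. Hence $|y|\geq q\,|q^{-4}x|$ and $|q^4x|\geq q\,|y|$, while $|q^{-4}x|$ and $|y|$ lie in $[q^{j-5},q^{j+2})$. Apply (H2), with $q^4M$ in place of $M$, to the pairs $(q^{-4}x,y)$ and $(y,q^4x)$.
\end{proof}

\section{A lower bound of Weyl type}\label{s4}

For $\lambda<V_\infty$, let $N(\lambda)$ be the number of eigenvalues of $H_V$ less than $\lambda$, and let
\[
W(\lambda)=w_d\int_{\R^d}(\lambda-V(x))_+^{d/2}\,dx\,.
\]
Both are finite. All our remainders will be $O\big((1+|\lambda|)^{d/2}\big)$, and we first check that this is negligible.

\begin{lemma}\label{growth}
$W(\lambda)/(1+|\lambda|)^{d/2}\to+\infty$ as $\lambda\uparrow V_\infty$.
\end{lemma}

\begin{proof}
The function $(\lambda-V)_+/(1+|\lambda|)$ converges pointwise to $1$ if $V_\infty=+\infty$, and to $(V_\infty-V)_+/(1+|V_\infty|)$ otherwise. By \eqref{tail}, the limit is never in $L^{d/2}(\R^d)$. Fatou's lemma gives the result.
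\end{proof}

\begin{proposition}\label{lower}
For all $\lambda<V_\infty$,
\[
N(\lambda)\geq q^{-4d-1}\,W(\lambda)-C(1+|\lambda|)^{d/2}\,.
\]
\end{proposition}

\begin{proof}
Let $G=\{1<|x|<q\}$. By Theorem \ref{thW} there is $M>0$ such that
\[
n_G(E)\geq q^{-1}w_d\,|G|\,(E-M)_+^{d/2}\qquad\text{for all }E\in\R\,.
\]
Take $J$ from Lemma \ref{dilation}. For $j\geq J$, let $V_j=\sup_{A_j}V$. Let $F_j$ be the span of the Dirichlet eigenfunctions of $-\Delta$ in $q^jG$, the interior of $A_j$, with eigenvalues less than $\lambda-V_j$. By scaling, and then by the second inequality of Lemma \ref{dilation},
\begin{align*}
\dim F_j=n_G\big(q^{2j}(\lambda-V_j)\big)&\geq q^{-1}w_d\,|A_j|\,(\lambda-V_j-Mq^{-2j})_+^{d/2}\\
&\geq q^{-1}w_d\int_{A_j}(\lambda-V(q^4x))_+^{d/2}\,dx\,.
\end{align*}
Extend the elements of $F_j$ by zero. Since the annuli are disjoint, $a(f,f)<\lambda\|f\|^2$ for every nonzero $f$ in the direct sum of the $F_j$. The minimax principle and a change of variables give
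\[
N(\lambda)\geq\sum_{j\geq J}\dim F_j\geq q^{-4d-1}\,w_d\int_{|x|\geq q^{J+4}}(\lambda-V(x))_+^{d/2}\,dx\,.
\]
The missing integral over $|x|<q^{J+4}$ is at most $C(1+|\lambda|)^{d/2}$, because $(\lambda-V)_+\leq(1+|\lambda|)(1+|V|)$ and $V\in L^{d/2}_{\rm loc}$.
\end{proof}

\section{Counting the nodal domains}\label{s5}

Let $u$ be an eigenfunction of $H_V$ with eigenvalue $\lambda<V_\infty$. In this section we take $M=2(1-q^{-1})^{-2}$.

\subsection{One test function for each nodal domain}

\begin{lemma}\label{test}
For every nodal domain $\Omega$ of $u$ there are an index $j\geq0$, an open set $D\subset\Omega\cap\widehat A_j$ and a nonzero $f\in H^1_0(D)$ such that
\begin{equation}\label{energy}
a(f,f)\leq(\lambda+Mq^{-2j})\,\|f\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u>0$ in $\Omega$. The function $u_\Omega=\mathbf 1_\Omega u$ is continuous, and it belongs to $H^1(\R^d)$ with $\nabla u_\Omega=\mathbf 1_\Omega\nabla u$. Indeed, for $\delta>0$ the function $\mathbf 1_\Omega(u-\delta)_+$ vanishes near every point outside $\Omega$. It is therefore in $H^1$, with gradient $\mathbf 1_{\Omega\cap\{u>\delta\}}\nabla u$, and we let $\delta\to0$.

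The masses $m_k=\int_{A_k}u_\Omega^2\,dx$ have a finite positive sum, so we can choose $j$ for which $m_j$ is largest. Put
\[
\ell=q^j-q^{j-1}\,,\qquad \chi(x)=\Big(1-\frac{\operatorname{dist}(x,A_j)}{\ell}\Big)_+\,,\qquad f=\chi u_\Omega\,,\qquad D=\{f\neq0\}\,.
\]
The cutoff $\chi$ equals $1$ on $A_j$, vanishes outside $\widehat A_j$, and satisfies $|\nabla\chi|\leq1/\ell$. Thus $D\subset\Omega\cap\widehat A_j$ and $\|f\|^2\geq m_j>0$. Moreover $f$ is a continuous $H^1$ function which vanishes outside the bounded open set $D$, so $f\in H^1_0(D)$.

We test the eigenvalue equation against $g=\chi^2u_\Omega\in\mathcal Q$. Since $ug=f^2$ and $\nabla u\cdot\nabla g=|\nabla f|^2-|\nabla\chi|^2u_\Omega^2$, we obtain
\[
a(f,f)-\lambda\|f\|^2=\int|\nabla\chi|^2u_\Omega^2\,dx\leq\frac{m_{j-1}+m_{j+1}}{\ell^2}\leq\frac{2m_j}{\ell^2}\leq Mq^{-2j}\|f\|^2\,.\qedhere
\]
\end{proof}

\subsection{Summing over the nodal domains}

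\begin{proposition}\label{upper}
We have
\[
\mu(u)\leq q^{4d}\,\gamma(d)\,W(\lambda)+C(1+|\lambda|)^{d/2}\,.
\]
\end{proposition}

\begin{proof}
Take $J$ from Lemma \ref{dilation}. To each nodal domain $\Omega$ we attach $j$, $D$ and $f$ as in Lemma \ref{test}.

\smallskip
{\bf Domains with $j\geq J$.} Fix $x\in D$. By the first inequality of Lemma~\ref{dilation}, $V\geq V(q^{-4}x)+Mq^{-2j}$ throughout $D$. So \eqref{energy} gives
\[
\|\nabla f\|^2\leq\big(\lambda-V(q^{-4}x)\big)\,\|f\|^2\,,
\]
and Theorem \ref{thFK} gives $K_d\leq|D|\,(\lambda-V(q^{-4}x))_+^{d/2}$. Averaging over $x\in D$, we get
\[
K_d\leq\int_\Omega\big(\lambda-V(q^{-4}x)\big)_+^{d/2}\,dx\,.
\]
The nodal domains are disjoint, so the number of those with $j\geq J$ is at most
\[
\frac1{K_d}\int_{\R^d}\big(\lambda-V(q^{-4}x)\big)_+^{d/2}\,dx=q^{4d}\,\gamma(d)\,W(\lambda)\,.
\]

{\bf Domains with $j<J$.} By \eqref{formbound} and \eqref{energy}, $\|\nabla f\|^2\leq C(1+|\lambda|)\|f\|^2$. Theorem \ref{thFK} then gives $|D|\geq C^{-1}(1+|\lambda|)^{-d/2}$. These sets $D$ are disjoint and lie in the fixed ball $\{|x|<q^{J+1}\}$, so there are at most $C(1+|\lambda|)^{d/2}$ of them.
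\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lower} and Lemma \ref{growth}, $N(\lambda)\to+\infty$ as $\lambda\uparrow V_\infty$. The spectrum below $V_\infty$ is discrete, so it is an infinite sequence $\lambda_n\to V_\infty$. Propositions \ref{upper} and \ref{lower}, together with Lemma \ref{growth}, now give, as $n\to+\infty$,
\[
\mu(\phi_n)\leq\big(q^{4d}\gamma(d)+o(1)\big)\,W(\lambda_n)\,,\qquad n>N(\lambda_n)\geq\big(q^{-4d-1}-o(1)\big)\,W(\lambda_n)\,.
\]
Hence $\limsup\mu(\phi_n)/n\leq q^{8d+1}\gamma(d)$. Letting $q\downarrow1$ proves \eqref{pleijel}.
\end{proof}

\end{document}
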